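# Separating Times for Reversible Markov Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Two laws on a path space are equivalent before their separating time and singular from then on. Criens and Urusov computed this time for one-dimensional regular diffusions. We compute it for any two reversible Markov processes without killing on a Lusin space. The processes may jump and explode, and no relation between them is assumed. The laws separate when the path leaves a deterministic quasi-open set, when it makes a jump from a deterministic set of jumps, or at the lifetime if it does not end in a third deterministic set. All three sets are described through the two Dirichlet forms. When transition densities exist, a Wiener-type test extends the result to every starting point. The proof rests on an exact formula for the Dirichlet form, including its domain, of the semigroup formed by the Hellinger integrals of the two laws. As an application, we characterize absolute continuity for divergence form diffusions with measurable coefficients.

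## 1. Introduction

This paper determines whether, and from which moment on, the laws of two reversible Markov processes are mutually singular. The answer is deterministic and is read off from the two Dirichlet forms.

The natural object for this question is the *separating time* of Cherny and Urusov [7], which encodes the Lebesgue decomposition of two laws at all stopping times at once. Criens and Urusov [9] computed it for two regular diffusions on an interval. They found that it is essentially the hitting time of a set described by scale and speed. Their proof uses local times at points and a reduction to Brownian motion, neither of which is available in higher dimensions.

We show that the property behind their result is reversibility, which every regular one-dimensional diffusion has up to absorption. Our setting is that of two symmetric right processes without killing. It includes reflecting and sticky symmetric diffusions in any dimension, diffusions on graphs and fractals, symmetric jump processes and infinite-dimensional reversible dynamics. We prove three theorems.

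- Theorem 2.6 computes the separating time, including its behaviour at explosion and on the infinite time horizon.
- Theorem 2.9 removes the exceptional set of starting points when transition densities exist.
- Theorem 2.10 identifies the Hellinger integrals of all orders. For diffusions, they are governed by a convex combination of the two Dirichlet forms.

Without reversibility, the separating time need not be the hitting time of any set (Example A.4).

The method differs from that of [9]. Hellinger integrals are geometric means of path measures. Comparing them with arithmetic means shows that the two forms must be locally related wherever the laws are not singular. A differential inequality along the two semigroups gives the converse, with a sharp constant. This sharpness is what locates the separating time.

We turn to earlier work. Equivalence of general Markov processes was studied by Dawson [10] and Kunita [18], and Orey [21] treated diffusions on open intervals. The closest results for symmetric processes are those of Fukushima [14], Fitzsimmons [12], and Chen, Fitzsimmons, Takeda, Ying and Zhang [5]. They concern locally absolutely continuous pairs, and in that case relations like (i)–(iii) of Definition 2.1 appear there. We start from an arbitrary pair and find the set on which these relations hold. For processes with jumps, [5] names the description of a core of the transformed form as the main unresolved difficulty. Corollary 2.8 provides a core.

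For multidimensional SDEs with a common diffusion coefficient, which need not be reversible, exact tests under structural assumptions are given in [4, 8, 3]. Abstract representations of terminal times as hitting times go back to Walsh and Weil [24], but they do not identify the set. The use of Hellinger integrals originates with Kakutani [17]; see [16] for the Hellinger process. The logarithmic functional in Proposition 4.2 is borrowed from Donsker and Varadhan [11]. Testing an additive functional by its potential outside a thin or transient set is a classical idea, see e.g. [2].

Section 2 states the results, Section 3 contains the application and Section 4 the proofs. Appendix A gives examples, and Appendix B collects the facts on Dirichlet forms that we use.

## 2. Separating Times for Reversible Markov Processes

### 2.1. Separating Times and Hellinger Divergences

Adjoin to $[0,\infty]$ a point $\delta>\infty$. Let $\mathbb P,\tilde{\mathbb P}$ be probability measures on a space with a right-continuous filtration. By [7] there is a $\mathbb P,\tilde{\mathbb P}$-a.s. unique stopping time $S$ with values in $[0,\infty]\cup\{\delta\}$ such that, for every stopping time $\tau$,
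$$\mathbb P\sim\tilde{\mathbb P}\text{ on }\mathcal F_\tau\cap\{\tau<S\},\qquad \mathbb P\perp\tilde{\mathbb P}\text{ on }\mathcal F_\tau\cap\{\tau\ge S\}.$$
It is called the *separating time*. In particular, $\mathbb P\ll\tilde{\mathbb P}$ if and only if $\mathbb P(S=\delta)=1$, and $\mathbb P\perp\tilde{\mathbb P}$ if and only if $\mathbb P(S=\delta)=0$.

Throughout, $\alpha\in(0,1)$ and $\beta=1-\alpha$. For $\sigma$-finite measures $\mu,\tilde\mu$, homogeneous expressions such as $\mu^\alpha\tilde\mu^\beta$ denote the measures defined through densities. We set
$$D_\alpha(\mu,\tilde\mu)=\int\big(\alpha\mu+\beta\tilde\mu-\mu^\alpha\tilde\mu^\beta\big),\qquad d^2(\mu,\tilde\mu)=\int\big(\sqrt\mu-\sqrt{\tilde\mu}\big)^2 .$$
Then
$$(\alpha\wedge\beta)\,d^2\le D_\alpha\le d^2,\qquad \tilde\mu\le 2\mu+2\big(\sqrt\mu-\sqrt{\tilde\mu}\big)^2. \tag{2.1}$$
We use three standard properties of $D_\alpha$. It decreases under measurable maps. For finite measures, it converges along increasing sequences of $\sigma$-fields. It is lower semicontinuous under vague convergence on open subsets of Euclidean space.

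### 2.2. The Canonical Dirichlet Form Framework

Let $E$ be a metrizable Lusin space. Let $\Omega$ be the space of paths that are càdlàg in $E$ before their lifetime $\zeta\le\infty$ and sit in a cemetery from $\zeta$ on. Functions on $E$ vanish at the cemetery. We write $X$ for the coordinate process and $\theta_t$ for the shifts, and we set
$$\mathcal F^o_t=\sigma(X_s,s\le t),\qquad \mathcal F_t=\mathcal F^o_{t+},\qquad \mathcal F=\mathcal F_\infty=\sigma(X_s,s\ge0).$$
Subsets of $E$ are Borel, and $\tau_O=\inf\{t\ge0:X_t\notin O\}$.

A *reversible Markov process* is a Borel right process $(\mathbb P_x)_{x\in E}$ on $\Omega$ whose semigroup $(P_t)$ is symmetric with respect to a $\sigma$-finite measure $m$. Its Dirichlet form $\mathcal E$ is quasi-regular [13], so the theory of [15, 6] applies. The terms *polar*, *quasi-everywhere* (q.e.), *quasi-open* and *quasi-continuous* refer to $\mathcal E$.

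We denote by $\mathcal D$ the set of real-valued quasi-continuous Borel *functions* whose classes lie in the domain of $\mathcal E$. It carries the norm $\mathcal E_1^{1/2}$, where $\mathcal E_1(f)=\mathcal E(f)+\int f^2dm$. The prefix $b$ means bounded.

**Standing Assumption.** The killing measure of $\mathcal E$ vanishes. Explosion is allowed.

With $\Delta f(x,y)=f(x)-f(y)$, the Beurling–Deny formula then reads
$$\mathcal E(f)=\tfrac12\Gamma(f)(E)+\tfrac12\iint(\Delta f)^2\,dJ .$$
Here $\Gamma(f)$ is the strongly local energy measure and $J$ is the symmetric jump measure.

Let $O$ be quasi-open. We write $\mathcal D_O$ for the functions in $\mathcal D$ that vanish off $O$. An *exhaustion* of $O$ is an increasing sequence of quasi-open sets $O_k\subset O$ such that $O\setminus\bigcup_kO_k$ is polar. A Borel function $f:O\to\mathbb R$ belongs to $\mathcal D_{\rm loc}(O)$ if, on each member of some exhaustion, it agrees with an element of $b\mathcal D$. By locality, $\Gamma(f)$ is then a well-defined measure on $O$.

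A $\sigma$-finite measure $\mu$ that charges no polar set is a sum of finite ones. Let $A^\mu$ be the sum of their Revuz additive functionals, and let
$$U_\lambda\mu(x)=\mathbb E_x\int_0^\infty e^{-\lambda t}\,dA^\mu_t$$
be the *$\lambda$-potential* of $\mu$. If there is a resolvent density $u_\lambda$, then $U_\lambda\mu(x)=\int u_\lambda(x,y)\mu(dy)$.

### 2.3. Main Results

Let $(\mathbb P_x)$ and $(\tilde{\mathbb P}_x)$ be two reversible Markov processes on $E$. Objects belonging to the second one carry a tilde. A set is *negligible* if it is the union of an $\mathcal E$-polar set and an $\tilde{\mathcal E}$-polar set. The forms determine the pair $(\mathbb P_x,\tilde{\mathbb P}_x)$ only for $x$ outside such a set.

**Definition 2.1** (Non-separating set). A set $G\subset E$ that is quasi-open for both forms is *non-separating* if there is a function $\rho:G\to(0,\infty)$ such that

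1. $\tilde m=\rho^2m$ on $G$;
2. $\mathcal D_{\rm loc}(G)=\tilde{\mathcal D}_{\rm loc}(G)$, and this space contains $\rho$;
3. $\tilde\Gamma(f)=\rho^2\,\Gamma(f)$ on $G$ for all $f\in\mathcal D_{\rm loc}(G)$;
4. for some exhaustion $(G_k)$ of $G$ and all $k$,
$$\iint_{G_k\times G_k}\Big(\sqrt{\tilde J}-\sqrt{(\rho\otimes\rho)\,J}\Big)^2<\infty .$$

We refer to these conditions as (i)–(iv). By (i) and (ii), the two forms have the same polar and the same quasi-open subsets of $G$. Indeed, the former are the null sets whose indicators lie in $\mathcal D_{\rm loc}(G)$, and the latter are the sets $\{f>0\}$ with $f\in\mathcal D_{\rm loc}(G)$. Hence (iv) is unambiguous, and the definition is symmetric in the two processes.

**Intuition 2.2.** Condition (iii) says that the diffusion coefficients agree. By reversibility, the difference of the drifts is then the gradient of $\log\rho$, and (ii) makes it locally square integrable. Condition (iv) is Kakutani's condition for the small jumps.

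**Proposition 2.3.** *There is a non-separating set that contains every other one, up to a set that is polar for both forms.*

From now on $G$ denotes this largest set. The points of $E\setminus G$ are the *separating points*.

**Definition 2.4** (Separating jumps). Let $B$ be a subset of $E\times E$, disjoint from the diagonal, such that $J\perp\tilde J$ on $B$ and $J\sim\tilde J$ off $B$. Its elements are the *separating jumps*.

The behaviour at the lifetime is governed by the following measure on $G$:
$$\nu(dx)=\frac18\Gamma(\log\rho)(dx)+\frac12\int_{y\in G}\Big(\sqrt{J(dx,dy)}-\frac{\sqrt{\tilde J(dx,dy)}}{\rho(x)}\Big)^2+\frac12\Big(J+\frac{\tilde J}{\rho(x)^2}\Big)(dx,E\setminus G). \tag{2.2}$$
It charges no polar set, and we shall see that it is $\sigma$-finite. Let $h$ and $\tilde h$ be quasi-continuous Borel versions of the equilibrium potentials, i.e., the hitting probabilities, of $E\setminus G$ for the two processes.

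**Definition 2.5** (Tame set). A set $F\subset G$ is *tame* if $U_0(1_F\nu)<\infty$ q.e. and $\sup_F\tilde h<1$.

A path *ends in* $F$ if $X_t\in F$ for all $t$ in some nonempty interval $[t_0,\zeta)$. With $\inf\emptyset=\delta$, define
$$T=\inf\{t\in[0,\zeta):X_t\notin G\},\qquad R=\inf\{t\in(0,\zeta):(X_{t-},X_t)\in B\},$$
$$W_F=\begin{cases}\delta,&\text{if }X\text{ ends in }F,\\ \zeta,&\text{otherwise.}\end{cases}$$

**Theorem 2.6.** *Let $S$ be the separating time for $\mathbb P_x$ and $\tilde{\mathbb P}_x$.*

*(a) There is a tame set $F$ such that, for all $x$ outside a negligible set,*
$$S=T\wedge R\wedge W_F\qquad\mathbb P_x,\tilde{\mathbb P}_x\text{-a.s.}$$

*(b) For every tame set $F'$ and all $x$ outside a negligible set, $\mathbb P_x$-a.s. $S\ge T\wedge R\wedge W_{F'}$.*

**Remark 2.7.** By (b), the set $F$ is maximal among tame sets as far as the ends of paths with $T=R=\delta$ are concerned. Identical processes need no separate treatment: then $\nu=0$, and $F=E$ works. If $\mathcal E$ is irreducible and recurrent and $\nu\ne0$, almost no path ends in a tame set, so $S\le\infty$. This accounts for both exceptional cases in the main theorem of [9].

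We call a set *transient* if $\mathbb P_m$-almost every path ends in its complement.

**Corollary 2.8.** *(a) $\mathbb P_m\ll\tilde{\mathbb P}_{\tilde m}$ on $\mathcal F_t\cap\{t<\zeta\}$ for all $t\ge0$ if and only if $E\setminus G$ is $\mathcal E$-polar and $J\ll\tilde J$. In this case $\bigcup_kb\tilde{\mathcal D}_{G_k}$ is a core of $\mathcal E$, where $(G_k)$ is the exhaustion from Lemma 4.1.*

*(b) $\mathbb P_m\ll\tilde{\mathbb P}_{\tilde m}$ on $\mathcal F$ if and only if, in addition, some tame set has a transient complement.*

*Proof.* Each side of either equivalence implies $m\ll\tilde m$, so negligible sets are $m$-null. Absolute continuity then means that $\mathbb P_m$-a.e. $S\ge\zeta$ in (a), and $S=\delta$ in (b). Now apply Theorem 2.6, noting that $\mathbb P_m$-a.e. $R=\delta$ if and only if $J(B)=0$. The claim about the core follows from Lemma 4.1 and (B4), as $(G_k)$ is an $\mathcal E$-exhaustion of $E$. ∎

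In dimension two or more, single points are typically polar, so a test for an individual starting point is needed. A set is *thin* at $x$ if $x$ is not regular for it under $\mathbb P_x$.

**Theorem 2.9.** *Assume that $P_t(x,\cdot)\ll m$ and $\tilde P_t(x,\cdot)\ll\tilde m$ for all $x\in E$ and $t>0$. For every $x\in E$, we have $\mathbb P_x\sim\tilde{\mathbb P}_x$ on $\mathcal F_0$ if and only if*

*(a) $\limsup_{t\downarrow0}\int_E\sqrt{P_t(x,dy)\tilde P_t(x,dy)}>0$, and*

*(b) there is a set $F\subset G$ such that $E\setminus F$ is thin at $x$ and $\int_Fu_1(x,y)\,\nu(dy)<\infty$.*

*Otherwise $S=0$. The points satisfying (a) and (b) form a version of $G$, and with this version Theorem 2.6 holds for every $x\in E$.*

Our last theorem is quantitative. With both laws restricted to $\mathcal F^o_t$, set
$$H_tf(x)=\int f(X_t)\;d\big(\mathbb P_x^{\alpha}\,\tilde{\mathbb P}_x^{\beta}\big),\qquad n=m^\alpha\tilde m^\beta .$$

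**Theorem 2.10.** *The family $(H_t)$ is a strongly continuous symmetric sub-Markov semigroup on $L^2(G,n)$. A function $\psi\ge0$ lies in the domain of its Dirichlet form if and only if $\rho^\beta\psi$ has a version $\phi\in\mathcal D_G$, $\rho^{-\alpha}\psi$ has a version $\tilde\phi\in\tilde{\mathcal D}_G$, and*
$$\mathcal Q_\alpha(\psi)=\alpha\,\mathcal E(\phi)+\beta\,\tilde{\mathcal E}(\tilde\phi)+D_\alpha\big((\phi\otimes\phi)J,\,(\tilde\phi\otimes\tilde\phi)\tilde J\big) \tag{2.3}$$
*is finite. The value of the form at $\psi$ is then $\mathcal Q_\alpha(\psi)$.*

## 3. Deterministic Conditions for Divergence Form Diffusions

Let $E=\mathbb R^d$ with $d\ge3$, and let
$$m=w\,dx,\qquad \mathcal E(f)=\tfrac12\int\nabla f\cdot a\nabla f\;w\,dx,\quad f\in H^1(\mathbb R^d).$$
The symmetric matrix field $a$ and the weight $w$ are only measurable. We assume that $w$ and the eigenvalues of $a$ take values in a compact subset of $(0,\infty)$. The second process is defined in the same way by $\tilde a$ and $\tilde w$. We use the versions with continuous heat kernels.

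Put $\ell=\log(\tilde w/w)$. Both forms have the classical polar and quasi-open sets. By Definition 2.1, $G$ is the largest quasi-open set on which $a=\tilde a$ a.e. and $\ell$ has a version in $\mathcal D_{\rm loc}(G)$. For $x\in\mathbb R^d$, $F\subset G$ and $k\in\mathbb Z$, let $C_k=\{y:2^{-k-1}\le|y-x|<2^{-k}\}$ and
$$c_k(x,F)=2^{k(d-2)}\Big(\operatorname{Cap}(C_k\setminus F)+\int_{C_k\cap F}|\nabla\ell|^2\,dy\Big),$$
where $\operatorname{Cap}$ is the Newtonian capacity.

**Theorem 3.1.** *For every $x\in\mathbb R^d$ the following hold.*

*(a) $\mathbb P_x\sim\tilde{\mathbb P}_x$ on $\mathcal F_0$ if and only if $\sum_{k\ge0}c_k(x,F)<\infty$ for some $F\subset G$.*

*(b) For $0<t<\infty$, $\mathbb P_x\ll\tilde{\mathbb P}_x$ on $\mathcal F_t$ if and only if the condition in (a) holds and $\operatorname{Cap}(\mathbb R^d\setminus G)=0$.*

*(c) $\mathbb P_x\ll\tilde{\mathbb P}_x$ on $\mathcal F$ if and only if $\operatorname{Cap}(\mathbb R^d\setminus G)=0$ and $\sum_{k\in\mathbb Z}c_k(x,F)<\infty$ for some $F\subset G$.*

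*Proof.* Both processes are conservative and satisfy two-sided Gaussian bounds [1, 22]. Hence condition (a) of Theorem 2.9 always holds, and a non-polar set is hit before time $t$ with positive probability. Moreover, $u_0(x,y)\asymp|x-y|^{2-d}$, and the same holds for $u_1$ near the diagonal. So Wiener's tests apply (cf. [20]): $\mathbb R^d\setminus F$ is thin at $x$, respectively transient, if and only if the capacity terms are summable over $k\ge0$, respectively over $k<0$.

By (2.2), $\nu=\frac1{32}\nabla\ell\cdot a\nabla\ell\;w\,dx$. Parts (a) and (b) now follow from Theorems 2.9 and 2.6.

For (c), recall that a Newtonian potential that is finite at one point is finite q.e. Hence a set $F$ as in (c) is tame up to a polar set, and Theorem 2.6(b) gives $S=\delta$. Conversely, take the set from (a) inside the unit ball around $x$, and the set from Theorem 2.6(a) outside it. ∎

## 4. Proofs of the Main Theorems

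### 4.1. Some Preparations

#### 4.1.1. The Hellinger Semigroup

Let $Z^o_t$ be the generalized, $[0,\infty]$-valued density of $\tilde{\mathbb P}_x$ with respect to $\mathbb P_x$ on $\mathcal F^o_t$. This $\sigma$-field is countably generated and contains $\sigma(X_0)$, so one version serves for all $x$. The right limit $Z_t$ along the rationals is the generalized density process for $(\mathcal F_t)$. It is a $\mathbb P_x$-supermartingale, and $\mathbb P_x$-a.s. $S=\inf\{t\in[0,\infty]:Z_t=0\}$, with $\inf\emptyset=\delta$.

By Blumenthal's zero-one law, $\mathbb P_x$ and $\tilde{\mathbb P}_x$ are either equal or singular on $\mathcal F_0$. Let $G^*$ be the Borel set of all $x\in E$ for which they are equal. The Markov property gives, $\mathbb P_x$-a.s.,
$$Z^o_{s+t}=Z^o_s\,(Z^o_t\circ\theta_s),\qquad Z_{s+t}=Z_s\,(Z_t\circ\theta_s),\qquad Z_t=Z^o_t\,1_{G^*}(X_t)\ \text{ on }\{t<\zeta\}. \tag{4.1}$$
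In particular, $S=s+S\circ\theta_s$ on $\{s<S\}$. Further, $H_tf(x)=\mathbb E_x[(Z^o_t)^\beta f(X_t)]$ is a semigroup of sub-Markov kernels on $E$, and $H_tf=0$ off $G^*$ for $t>0$.

Consider refining finite partitions $(C_i)$ of $\{t<\zeta\}$ into cylinder sets over the dyadic grids of $[0,t]$, which generate $\mathcal F^o_t$ on that event. For bounded $f,g\ge0$, martingale convergence gives
$$\sum_i\mathbb E_x[f(X_t);C_i]^\alpha\;\tilde{\mathbb E}_x[g(X_t);C_i]^\beta\ \downarrow\ H_t(f^\alpha g^\beta)(x). \tag{4.2}$$
So $H_tf(x)$ is measurable in $(t,x)$. Likewise, $\langle f,H_tg\rangle_n$ is the limit of the Hellinger integrals of the grid marginals of $f(X_0)g(X_t)\mathbb P_m$ and $f(X_0)g(X_t)\tilde{\mathbb P}_{\tilde m}$. Reversing the grid interchanges $f$ and $g$. Hence $H_t$ is $n$-symmetric, and thus a contraction on $L^2(n)$.

We call non-negative functions $\phi\in L^2(m)$ and $\tilde\phi\in L^2(\tilde m)$ a *matched pair* if $\phi^2m=\tilde\phi^2\tilde m$. For such a pair we use the notation
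$$\psi=\phi^\alpha\tilde\phi^\beta,\qquad M_t=\phi(X_0)\phi(X_t)\,\mathbb P_m\big|_{\mathcal F^o_t},\qquad \mu_t=t^{-1}(\phi\otimes\phi)\,p_t,\qquad j=(\phi\otimes\phi)J,$$
where $p_t(dx,dy)=m(dx)P_t(x,dy)$. We define $\tilde M_t,\tilde\mu_t,\tilde j$ in the same way. Let $\mathcal E^{(t)}(\phi)=t^{-1}\langle\phi,\phi-P_t\phi\rangle_m$.

We have $\psi^2n=\phi^2m$, and the total mass of $M_t^\alpha\tilde M_t^\beta$ is $\langle\psi,H_t\psi\rangle_n$. This yields the basic identity
$$q_t(\psi):=t^{-1}\langle\psi,\psi-H_t\psi\rangle_n=\alpha\,\mathcal E^{(t)}(\phi)+\beta\,\tilde{\mathcal E}^{(t)}(\tilde\phi)+t^{-1}D_\alpha(M_t,\tilde M_t). \tag{4.3}$$
All three terms on the right are non-negative, and
$$D_\alpha(M_t,\tilde M_t)\ge t\,D_\alpha(\mu_t,\tilde\mu_t),\qquad D_\alpha(M_t,\tilde M_t)\ge\alpha\,M_t(Z^o_t=0). \tag{4.4}$$

We also need an elementary inequality. If $\phi\ge0$ and $|\chi|\le1$, then
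$$\Big|\,|\Delta(\chi\phi)|-\sqrt{\phi\otimes\phi}\;|\Delta\chi|\,\Big|\le|\Delta\phi|. \tag{4.5}$$
Indeed, $\Delta(\chi\phi)$ differs by at most $|\Delta\phi|$ from both $\phi(x)\Delta\chi$ and $\phi(y)\Delta\chi$.

#### 4.1.2. Criteria for Equivalence

In this part, $G$ is an *arbitrary* non-separating set. An exhaustion $(G_k)$ *has cutoffs* if there are $\chi_k\in\mathcal D$ with $1_{G_k}\le\chi_k\le1_{G_{k+1}}$. By Lemma B.1, every exhaustion can be shrunk to one with cutoffs.

**Lemma 4.1.** *There is an exhaustion $(G_k)$ of $G$ with cutoffs $\chi_k$ such that (iv) holds, $\log\rho$ agrees on each $G_k$ with an element of $b\mathcal D$, and $b\mathcal D_{G_k}=b\tilde{\mathcal D}_{G_k}$.*

*Proof.* The last three properties pass to smaller exhaustions. Start with an exhaustion $(O_k)$ that has the first two of them and has cutoffs $\tilde\chi_k\in\tilde{\mathcal D}$.

Let $f\in\mathcal D_{O_k}$ with $|f|\le1$. By (ii), $f$ agrees with elements of $b\tilde{\mathcal D}$ on the members $V_i$ of some exhaustion of $G$. By (B4), there are $g_i\in\tilde{\mathcal D}_{V_i}$ with $0\le g_i\le\tilde\chi_k$ and $g_i\to\tilde\chi_k$ in $\tilde{\mathcal D}$. Then $fg_i\in\tilde{\mathcal D}$ and $fg_i\to f$ in $L^2(\tilde m)$. The Leibniz rule and (4.5) give
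$$\tilde{\mathcal E}(fg_i)\le2\tilde{\mathcal E}(g_i)+\tilde\Gamma(f)(O_{k+1})+\iint_{O_{k+1}\times O_{k+1}}(\Delta f)^2\,d\tilde J .$$
The right side is bounded in $i$, by (iii), (iv) and (2.1). Since $f=f\tilde\chi_k$ is $\tilde{\mathcal E}$-quasi-continuous, $f\in\tilde{\mathcal D}$.

Now shrink $(O_k)$ to an exhaustion $(G_k)$ with cutoffs in $\mathcal D$, and repeat the argument with the roles of the processes exchanged. ∎

The elements of $\mathcal C=\bigcup_kb\mathcal D_{G_k}$ are our *test functions*. By the lemma, $\mathcal C$ is stable under multiplication by powers of $\rho$, and by $C^1$ functions of finitely many elements of $b\mathcal D\cup b\tilde{\mathcal D}$. For $0\le\phi\in\mathcal C$, the functions $\phi$ and $\tilde\phi=\phi/\rho$ form a matched pair, and (2.3) is finite.

**Proposition 4.2.** *For $0\le\phi\in\mathcal C$ and all $t>0$, we have $q_t(\psi)\le\mathcal Q_\alpha(\psi)$.*

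*Proof.* Put $\pi=\phi^2m$. Let $f_i\in L^2(m)$ and $g_i\in L^2(\tilde m)$ be finitely many bounded non-negative functions. We claim that
$$\int\log\sum_i(P_tf_i)^\alpha(\tilde P_tg_i)^\beta\,d\pi\ \ge\ \int\log\sum_if_i^\alpha g_i^\beta\,d\pi-t\,\mathcal Q_\alpha(\psi). \tag{4.6}$$
Fix $\varepsilon>0$. For $s>0$, using bounded non-negative quasi-continuous versions, set
$$a_i=\varepsilon+P_sf_i,\qquad b_i=\varepsilon+\tilde P_sg_i,\qquad w=\sum_ia_i^\alpha b_i^\beta,\qquad\eta_i=a_i^\alpha b_i^\beta/w .$$
The functions $v_i=\phi^2\eta_i/a_i$ and $\tilde v_i=\tilde\phi^2\eta_i/b_i$ are test functions. The map $\Phi(s)=\int\log w\,d\pi$ is continuous on $[0,\infty)$. By the spectral theorem it is differentiable for $s>0$, with
$$-\Phi'(s)=\alpha\sum_i\mathcal E(P_sf_i,v_i)+\beta\sum_i\tilde{\mathcal E}(\tilde P_sg_i,\tilde v_i).$$
We bound the local and the jump parts of the right side separately.

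*Local parts.* These measures are carried by $G$, where (iii) holds. Only finitely many functions occur. So, relative to a dominating measure, we may write $\Gamma(f,g)=\nabla f\cdot\nabla g$ with vectors that obey the chain rule. Let
$$\mathbf a_i=\nabla\log a_i,\qquad \mathbf b_i=\nabla\log b_i,\qquad \mathbf c_i=\alpha\mathbf a_i+\beta\mathbf b_i .$$
Means (denoted by bars), variances and covariances are taken with respect to the probability vector $(\eta_i)$. Since $\nabla\eta_i=\eta_i(\mathbf c_i-\bar{\mathbf c})$,
$$\begin{aligned}\sum_i\nabla a_i\cdot\nabla v_i&=2\phi\,\bar{\mathbf a}\cdot\nabla\phi-\phi^2|\bar{\mathbf a}|^2+\phi^2\big(\operatorname{Cov}(\mathbf a,\mathbf c)-\operatorname{Var}\mathbf a\big)\\&\le|\nabla\phi|^2+\phi^2\big(\operatorname{Cov}(\mathbf a,\mathbf c)-\operatorname{Var}\mathbf a\big).\end{aligned}$$
The same holds for the second form, with $\mathbf b$ in place of $\mathbf a$ and with the same weight $\rho^2\tilde\phi^2=\phi^2$. By convexity, $\operatorname{Var}\mathbf c\le\alpha\operatorname{Var}\mathbf a+\beta\operatorname{Var}\mathbf b$. Hence
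$$\alpha\sum_i\Gamma(a_i,v_i)+\beta\sum_i\tilde\Gamma(b_i,\tilde v_i)\le\alpha\,\Gamma(\phi)+\beta\,\tilde\Gamma(\tilde\phi).$$

*Jump parts.* Let $K(x,y)=\sum_i\eta_i(x)a_i(y)/a_i(x)$ and $r(x,y)=\sqrt{K(x,y)K(y,x)}$. Then
$$\sum_i\Delta a_i\,\Delta v_i=\phi(x)^2\big(1-K(x,y)\big)+\phi(y)^2\big(1-K(y,x)\big)\le(\Delta\phi)^2+2(1-r)\,\phi\otimes\phi .$$
Define $\tilde K$ and $\tilde r$ from the $b_i$. Hölder's inequality gives $K^\alpha\tilde K^\beta(x,y)\ge w(y)/w(x)$, so $r^\alpha\tilde r^\beta\ge1$. Therefore $\alpha rj+\beta\tilde r\tilde j\ge j^\alpha\tilde j^\beta$. The jump parts thus contribute at most
$$\frac\alpha2\iint(\Delta\phi)^2dJ+\frac\beta2\iint(\Delta\tilde\phi)^2d\tilde J+D_\alpha(j,\tilde j).$$

Altogether $-\Phi'\le\mathcal Q_\alpha(\psi)$. Integrating and letting $\varepsilon\downarrow0$ proves (4.6).

Splitting each pair $(f_i,g_i)$ along a finite partition of $E$ does not change $\sum_if_i^\alpha g_i^\beta$. Start from the single pair $(\phi,\tilde\phi)$, and alternate between (4.6) and such splittings. This produces the sums in (4.2). By monotone convergence,
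$$\int\log H_t\psi\,d\pi\ge\int\log\psi\,d\pi-t\,\mathcal Q_\alpha(\psi).$$
The integral on the right is finite. Since $\log z\le z-1$ and $\pi=\psi^2n$, the assertion follows. ∎

#### 4.1.3. Criteria for Singularity

We now construct a non-separating set outside of which the laws separate at once.

Write $E=E_0\cup E_1\cup E_2$, where $m\sim\tilde m$ on $E_0$ and $\tilde m(E_1)=m(E_2)=0$. Write $B=B_1\cup B_2$, where $\tilde J(B_1)=J(B_2)=0$. By (B1) and (B5), there is an $\mathcal E$-polar set $N$ such that, for $x\notin N$, $\mathbb P_x$-a.s. the path avoids $N$, spends no time in $E_2$ and makes no jump in $B_2$. Choose $\tilde N$ in the same way for the second process, $E_1$ and $B_1$. For the rest of Section 4, let
$$G=G^*\setminus(N\cup\tilde N).$$

**Lemma 4.3.** *(a) For $x\notin N\cup\tilde N$, $\mathbb P_x,\tilde{\mathbb P}_x$-a.s. $S\le T\wedge R$.*

*(b) $m\sim\tilde m$ on $G$.*

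*(c) $G$ is quasi-open for both forms. They have the same polar subsets of $G$, the same quasi-open subsets of $G$, and the same quasi-continuous functions on $G$.*

*Proof.* (a) A visit to $N$ or $\tilde N$, or a jump in $B_1$ or $B_2$, is impossible under one of the laws, so it cannot precede $S$. For a stopping time $\sigma$, the strong Markov property shows that the event $\{Z_0\circ\theta_\sigma=0\}\in\mathcal F_\sigma$ separates the laws on $\{X_\sigma\in E\setminus G^*\}$. By the section theorem, $E\setminus G^*$ is not visited before $S$.

(b) Let $C\subset G\cap E_1$ with $m(C)<\infty$, and let $x\in C$. Under $\tilde{\mathbb P}_x$ no time is spent in $C$. The laws agree on $\mathcal F_0$, so the same is true under $\mathbb P_x$ during an initial interval. Thus $t^{-1}\int_0^tP_s1_C\,ds\to0$ on $C$. These functions converge to $1_C$ in $L^2(m)$, so $m(C)=0$. In the same way, $\tilde m(G\cap E_2)=0$.

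(c) By (a) and (B2), $G$ is quasi-open for both forms. Let $N'$ be an $\mathcal E$-polar set as in (B1), and put $C=N'\cap G$. By (b), $\tilde m(C)=0$.

Suppose that $x\in C$ is regular for $C$ under $\tilde{\mathbb P}_x$, hence under $\mathbb P_x$. Under $\mathbb P_x$ the path cannot return to $N'$ after leaving it, so it stays in $C$ during an initial interval. Then it spends positive time in $C$ under $\tilde{\mathbb P}_x$ as well. By (B1), both these points and the irregular points of $C$ form $\tilde{\mathcal E}$-polar sets. So $C$ is $\tilde{\mathcal E}$-polar, and the converse is symmetric.

The remaining claims follow from (B2), because the conditions there involve only the germ of the path at time zero. ∎

**Lemma 4.4.** *If a matched pair satisfies $\sup_tq_t(\psi)<\infty$, then $\phi$ has a version in $\mathcal D_G$ and $\tilde\phi$ has a version in $\tilde{\mathcal D}_G$.*

*Proof.* The measure $\phi^2m=\tilde\phi^2\tilde m$ does not charge $N\cup\tilde N$. By Lemma 4.3(a), $M_t(\tau_G<t)\le M_t(Z^o_t=0)$. Moreover, $M_t(\tau_G=t)=0$ for all but countably many $t$. Let $P^G_t$ be the semigroup killed at $\tau_G$. For these $t$, (4.3) and (4.4) give
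$$t^{-1}\langle\phi,\phi-P^G_t\phi\rangle_m=\mathcal E^{(t)}(\phi)+t^{-1}M_t(\tau_G\le t)\le q_t(\psi)/\alpha .$$
Now apply (B4). The argument for $\tilde\phi$ is the same. ∎

**Lemma 4.5.** *Suppose that $\mathcal B=b\mathcal D\cap b\tilde{\mathcal D}$ contains a sequence $(f_i)$ that separates the points of $G$ outside a polar set. Let $\phi\in b\mathcal D_G$ and $\tilde\phi\in b\tilde{\mathcal D}_G$ be a matched pair with $c=\liminf_{t\downarrow0}D_\alpha(\mu_t,\tilde\mu_t)<\infty$. Then $D_\alpha(j,\tilde j)\le c$, and $\phi^2\Gamma(f)=\tilde\phi^2\tilde\Gamma(f)$ for all $f\in\mathcal B$.*

*Proof.* Since $E$ is Lusin, the $f_i$ generate the Borel $\sigma$-field of $G$ outside the polar set. Let $\mathbf f=(f_1,\dots,f_r)$. By Lemma B.3, the images of $\mu_t$ and $\tilde\mu_t$ under $\mathbf f\times\mathbf f$ converge vaguely, off the diagonal of $\mathbb R^r\times\mathbb R^r$, to the images of $j$ and $\tilde j$. Hence the divergence of these limits is at most $c$.

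Both $j$ and $\tilde j$ are finite on the sets $\{\sum_{i\le k}(\Delta f_i)^2>1/k\}$, and are carried by their union. Let $r\to\infty$ on each of these sets, and then let $k\to\infty$. This gives $D_\alpha(j,\tilde j)\le c$.

For $f\in\mathcal B$, $\varepsilon>0$ and a continuous $g:\mathbb R^r\to[0,1]$, put
$$\xi(x,y)=(\Delta f)^2\,(1-|\Delta f|/\varepsilon)^+\,g(\mathbf f(x)).$$
As $\xi\le\varepsilon^2$, the triangle inequality in $L^2$ gives
$$\big|\mu_t(\xi)^{1/2}-\tilde\mu_t(\xi)^{1/2}\big|\le\varepsilon\,d(\mu_t,\tilde\mu_t).$$
By Lemma B.3, $\mu_t(\xi)\to\int g(\mathbf f)\phi^2d\Gamma(f)+j(\xi)$, and $j(\xi)\to0$ as $\varepsilon\downarrow0$. The same holds for the second process. Let $t\downarrow0$ along a sequence on which $d(\mu_t,\tilde\mu_t)$ is bounded, and then let $\varepsilon\downarrow0$. The two measures in the claim thus integrate every $g(\mathbf f)$ equally, so they coincide. ∎

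**Proposition 4.6.** *The set $G$ is non-separating, and $\mathcal B$ contains a sequence as in Lemma 4.5.*

*Proof.* Take $\alpha=1/2$.

*Step 1: a positive matched pair.* Let $f\in L^2(n)$ be bounded and strictly positive, and put $\psi=\int_0^\infty e^{-t}H_tf\,dt$. Then $\psi$ is bounded, $\{\psi>0\}=G^*$, and
$$\psi-e^{-t}H_t\psi=\int_0^te^{-s}H_sf\,ds .$$
Hence $\sup_tq_t(\psi)<\infty$, and $H_t\psi\to\psi$ pointwise as $t\downarrow0$. By Lemma 4.4, there are $\phi\in\mathcal D_G$ and $\tilde\phi\in\tilde{\mathcal D}_G$ with $\phi^2m=\tilde\phi^2\tilde m=\psi^2n$.

By Lemma 4.3, $\phi\tilde\phi$ is quasi-continuous on $G$ and equals $\psi^2$ a.e. there. For $x\in G$, the Cauchy–Schwarz inequality gives $(H_s\psi(x))^2\le P_s(\psi^21_G)(x)$. So, for q.e. $x\in G$,
$$0<\psi(x)^2\le\lim_{t\downarrow0}\frac1t\int_0^tP_s(\psi^21_G)(x)\,ds=\phi(x)\tilde\phi(x).$$
After a change on a polar set, $\phi$ and $\tilde\phi$ are strictly positive on $G$. Then $\rho=\phi/\tilde\phi$ satisfies (i). By (4.3) and (4.4),
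$$\sup_td(\mu_t,\tilde\mu_t)<\infty. \tag{4.7}$$

*Step 2: multipliers.* For a bounded quasi-continuous function $\chi$ on $G$,
$$\chi\phi\in\mathcal D\iff\sup_t\iint(\Delta\chi)^2d\mu_t<\infty\iff\sup_t\iint(\Delta\chi)^2d\tilde\mu_t<\infty\iff\chi\tilde\phi\in\tilde{\mathcal D}. \tag{4.8}$$
The outer equivalences follow from (4.5) and (B3), and the middle one from (4.7) and (2.1). The functions with these properties form an algebra. It contains $(1+\phi)^{-1}$ and $(1+\tilde\phi)^{-1}$.

Multiply both $\phi$ and $\tilde\phi$ by the product of these two functions. This preserves $\rho$ and (4.7), so (4.8) holds for the new pair. We may therefore assume that $\phi$ and $\tilde\phi$ are bounded. Then every element of $b\mathcal D\cup b\tilde{\mathcal D}$ has the properties in (4.8).

*Step 3: conclusion.* For $f\in b\mathcal D$ we have $f\tilde\phi\in\tilde{\mathcal D}$. So on $\{\tilde\phi>1/k\}$ the function $f$ agrees with $f\tilde\phi/(\tilde\phi\vee k^{-1})\in b\tilde{\mathcal D}$. This and the symmetric statement prove (ii).

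By Step 2, $\phi\tilde\phi$ and $f\phi\tilde\phi$ belong to $\mathcal B$ for all $f\in b\mathcal D$. By (B2), countably many of these functions separate the points of $G$ outside a polar set. Thus Lemma 4.5 applies. It gives (iv) for the exhaustion $\{\tilde\phi>1/k\}$, and it gives (iii) for functions in $\mathcal B$. On $G$, every $f\in b\mathcal D$ is a quotient of two elements of $\mathcal B$. Polarization, the chain rule and locality now yield (iii) in general. ∎

### 4.2. Proofs of Proposition 2.3 and Theorem 2.10

*Proof of Proposition 2.3.* Let $G'$ be non-separating, with cutoffs $\chi_k'$ as in Lemma 4.1. By Proposition 4.2 and Lemma 4.4, each $\chi'_k$ vanishes q.e. off $G$. So $G'\setminus G$ is $\mathcal E$-polar. As a subset of $G'$, it is also $\tilde{\mathcal E}$-polar. ∎

*Proof of Theorem 2.10.* Test functions are dense in $L^2(G,n)$, so Proposition 4.2 implies strong continuity. Let $q=\sup_tq_t=\lim_{t\downarrow0}q_t$ be the Dirichlet form of $(H_t)$.

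In view of Lemma 4.4, it remains to prove $q(\psi)=\mathcal Q_\alpha(\psi)$ for matched pairs $\phi\in\mathcal D_G$, $\tilde\phi\in\tilde{\mathcal D}_G$. By quasi-continuity we may assume $\phi=\rho\tilde\phi$ on $G$. By (B4), choose $\phi_k\in\mathcal C$ with $0\le\phi_k\le\phi$ and $\phi_k\to\phi$ in $\mathcal D$ and q.e. Write $\phi_k=\xi_k\phi$ with $0\le\xi_k\le1$, and let $\tilde\phi_k=\xi_k\tilde\phi$ and $\psi_k=\xi_k\psi$.

Multiplying two measures by $\xi_k\otimes\xi_k$ decreases $D_\alpha$. So Lemma 4.5 for the pairs $(\phi_k,\tilde\phi_k)$, followed by Fatou's lemma, gives
$$D_\alpha(j,\tilde j)\le\liminf_{t\downarrow0}D_\alpha(\mu_t,\tilde\mu_t).$$
By (4.3) and (4.4), $\mathcal Q_\alpha(\psi)\le q(\psi)$.

Conversely, let $\mathcal Q_\alpha(\psi)<\infty$. By the Leibniz rule and (4.5), the quantities
$$\int\phi^2d\Gamma(\xi_k)+\iint(\Delta\xi_k)^2\,dj$$
are bounded in $k$. By (iii) and (2.1), so are their counterparts for the second process. By the Leibniz rule and (4.5) again, $\sup_k\tilde{\mathcal E}(\tilde\phi_k)<\infty$. After passing to convex combinations, we may assume that $\tilde\phi_k\to\tilde\phi$ in $\tilde{\mathcal D}$. Lower semicontinuity of $q$ and Proposition 4.2 give
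$$q(\psi)\le\liminf_k\mathcal Q_\alpha(\psi_k)\le\mathcal Q_\alpha(\psi).\qquad∎$$

### 4.3. The Hellinger Process

In this subsection $\alpha=1/2$, so $n=\rho m$ on $G$. We write $\mathcal Q$ for the Dirichlet form of $(H_t)$. Substituting $\phi=\rho^{1/2}\psi$ and $\tilde\phi=\rho^{-1/2}\psi$ in (2.3) and expanding, we obtain
$$\mathcal Q(\psi)=\frac12\int_G\rho\,d\Gamma(\psi)+\frac12\iint_{G\times G}(\Delta\psi)^2\sqrt{J\tilde J}+\int_G\psi^2\rho\,d\nu,\qquad\psi\in\mathcal C. \tag{4.9}$$
Here polarization extends the formula from non-negative to signed $\psi$. Taking $\psi=\chi_k$ shows that $\nu(G_k)<\infty$. Thus $A=A^\nu$ is finite and continuous on $[0,\tau_G)$.

**Lemma 4.7.** *The exhaustion in Lemma 4.1 can be chosen such that $\mathcal Q(g/\rho)\le C_k\,\mathcal E_1(g)$ for all $g\in b\mathcal D_{G_k}$.*

*Proof.* For such $g$ we have $g/\rho=g\psi$ with $\psi=\chi_k/\rho\in\mathcal C$. Moreover,
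$$\Gamma(g\psi)\le2\psi^2\Gamma(g)+2g^2\Gamma(\psi),$$
$$(\Delta(g\psi))^2\le2(\psi\otimes\psi)(\Delta g)^2+2\big(g(x)^2+g(y)^2\big)(\Delta\psi)^2 .$$
On $G_{k+1}\times G_{k+1}$, the measure $\sqrt{J\tilde J}$ is at most a multiple of the sum of $J$ and the finite measure in (iv). Hence (4.9) gives
$$\mathcal Q(g/\rho)\le C_k'\,\mathcal E(g)+\int g^2\,d\lambda_k ,$$
where $\lambda_k$ is a finite measure that charges no polar set.

Apply Lemma B.2 to a finite measure $\sum_kc_k\lambda_k$ with all $c_k>0$. Intersect the resulting exhaustion with $(G_k)$, and shrink once more to regain cutoffs. ∎

Fix this exhaustion and put $\tau_k=k\wedge\tau_{G_k}$. By (B3) and (B4), $\tau_k<\zeta$ and $\tau_k\uparrow\tau_G$ a.s. under both laws, for q.e. $x\in G$. Let $\sigma_0=0$ and
$$\sigma_{i+1}=\inf\{t>\sigma_i:Z_t/Z_{\sigma_i}\notin(\tfrac14,4)\},\qquad\kappa_c=\tau_G\wedge\inf\{t:A_t\ge c\}.$$
Here $\inf\emptyset=\infty$, and $\sigma_{i+1}=\infty$ if $Z_{\sigma_i}=0$.

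**Proposition 4.8.** *For q.e. $x\in G$, the process $\sqrt Z+\int_0^\cdot\sqrt Z\,dA$ stopped at $\tau_k$ is a $\mathbb P_x$-martingale. Moreover, for all $c>0$,*
$$\mathbb E_x\int_0^{\tau_G}\sqrt Z\,dA\le1,\qquad\sum_{i\ge1}\mathbb P_x(\sigma_i<\kappa_c)\le16c. \tag{4.10}$$

*Proof.* Let $l>k$. On $G_k$ define
$$V_t=t^{-1}(1-H_t\chi_l),\qquad\nu_l(dx)=\nu(dx)+\rho(x)^{-1}\int_{y\in G}(1-\chi_l(y))\sqrt{J\tilde J}(dx,dy).$$
For $g\in b\mathcal D_{G_k}$, the spectral theorem and (4.9) give
$$\int gV_t\,dm=\mathcal Q\Big(g/\rho,\ \frac1t\int_0^tH_s\chi_l\,ds\Big),\qquad\int g\,d\nu_l=\mathcal Q(g/\rho,\chi_l).$$
The averages of $H_s\chi_l$ converge to $\chi_l$ in the form norm. By Lemma 4.7, $V_tm\to\nu_l$ in the dual norm of $\mathcal D_{G_k}$.

Let $x\in G_k$. Let $\sigma\le\tau_k$ be a stopping time such that $Z$ is bounded on $[0,\sigma)$, and put $Y=\sqrt Z\,\chi_l(X)$. By (4.1) and the Markov property,
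$$\mathbb E_x\int_0^\sigma\sqrt{Z_s}\,V_t(X_s)\,ds=\frac1t\,\mathbb E_x\int_0^\sigma(Y_s-Y_{s+t})\,ds=\frac1t\int_0^t\mathbb E_x[Y_s-Y_{\sigma+s}]\,ds .$$
The process $Y$ is right-continuous and bounded in $L^2$ over all stopping times. So the right side tends to $1-\mathbb E_xY_\sigma$ as $t\downarrow0$. On the left side we apply (B6) to the process killed at $\tau_{G_k}$. For q.e. $x$ and all such $\sigma$, we obtain
$$\mathbb E_x\int_0^\sigma\sqrt Z\,dA^{\nu_l}=1-\mathbb E_x\big[\sqrt{Z_\sigma}\,\chi_l(X_\sigma)\big].$$

As $l\to\infty$, $\nu_l\downarrow\nu$ on $G_k$ and $\chi_l\uparrow1_G$ q.e. Since $\sigma<\zeta$, Lemma 4.3(a) shows that $Z_\sigma=0$ when $X_\sigma\notin G$. Hence
$$\mathbb E_x\Big[\sqrt{Z_\sigma}+\int_0^\sigma\sqrt Z\,dA\Big]=1 .$$
By localization, this extends to all stopping times $\sigma\le\tau_k$. The martingale property and the first bound in (4.10) follow.

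For the second bound, put $\kappa=\kappa_c\wedge\tau_k$. On $\{\sigma_i<\kappa,\,Z_{\sigma_i}>0\}$, let $\xi=(Z_{\sigma_{i+1}\wedge\kappa}/Z_{\sigma_i})^{1/2}$. As $Z$ is a supermartingale,
$$\mathbb E_x[(1-\xi)^2\mid\mathcal F_{\sigma_i}]\le2\,\mathbb E_x[1-\xi\mid\mathcal F_{\sigma_i}]\le4\,\mathbb E_x[A_{\sigma_{i+1}\wedge\kappa}-A_{\sigma_i}\mid\mathcal F_{\sigma_i}].$$
On $\{\sigma_{i+1}<\kappa\}$ we have $(1-\xi)^2\ge1/4$. Sum over $i$ and let $k\to\infty$. ∎

### 4.4. Proof of Theorem 2.6

By Lemma 4.3(a), $S\le T\wedge R$. This settles all $x\notin G\cup N\cup\tilde N$. Steps 1 and 2 treat $m$-almost every $x\in G$, and Step 3 extends the result to q.e. $x\in G$.

*Step 1: $S\ge T\wedge R\wedge\zeta$.* Let $0\le\phi\in\mathcal C$. Since $\phi$ vanishes off $G^*$, (4.1) gives $M_t(S\le t)=M_t(Z^o_t=0)$. By (4.3), (4.4) and Proposition 4.2,
$$\limsup_{t\downarrow0}t^{-1}M_t(S\le t)\le\alpha^{-1}D_\alpha(j,\tilde j).$$
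As $\alpha\uparrow1$, we have $\alpha a+\beta b-a^\alpha b^\beta\to a1_{\{b=0\}}$ for all $a,b\ge0$, with the majorant $(\sqrt a-\sqrt b)^2$. Therefore
$$\limsup_{t\downarrow0}t^{-1}M_t(S\le t)\le j(B)<\infty. \tag{4.11}$$
We now show that the separating jumps already use up this rate.

Put $Y_s=\phi(X_{s-})\phi(X_s)$ for $0<s<\zeta$, and $Y_s=0$ otherwise. For $L>0$ and $t=L/k$, let
$$\Sigma_k=\sum_{i=0}^{k-1}\phi(X_{it})\,\phi(X_{(i+1)t})\,1_{\{S\circ\theta_{it}\le t\}}.$$
Since $mP_s\le m$, we have $\mathbb E_m\Sigma_k\le k\,M_t(S\le t)$.

If $X_{it}\in G$ and the interval $(it,(i+1)t]$ contains a separating jump or the time $S$, then the $i$-th indicator equals one. So, by (B2),
$$\liminf_k\Sigma_k\ge\sum_{s\le L}Y_s1_B(X_{s-},X_s)+Y_S\,1_{\{S\le L,\ S<R\}}.$$
Let $r(L)=\mathbb E_m[Y_S;\,S\le L,\,S<R]$. Fatou's lemma, (4.11) and (B5) give
$$L\,j(B)-o(L)+r(L)\le L\,j(B),\qquad L\downarrow0 .$$
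Thus $r(L)=o(L)$. By the Markov property and $mP_L\le m$, the function $r$ is subadditive. Hence $r\equiv0$.

Take $\phi=\chi_1,\chi_2,\dots$ It follows that, on $\{0<S<R\wedge\zeta\}$, one of $X_{S-}$ and $X_S$ lies outside $G$. By (B1), $T\le S$ on this event. As $S>0$ for starting points in $G$, Step 1 is proved.

*Step 2: the lifetime.* On $\Lambda=\{T=R=\delta\}$ we have $\tau_G=\zeta$. Moreover $S\in\{\zeta,\delta\}$ there, by Step 1 and because $\mathcal F_\zeta=\mathcal F$.

By (B3), $\zeta$ is announced by the truncated exit times of an exhaustion of $E$ with cutoffs. The path is determined by its values before $\zeta$. Hence, for every bounded random variable $\xi$,
$$\mathbb E_x[\xi\mid\mathcal F_t]\to\xi\quad\text{as }t\uparrow\zeta. \tag{4.12}$$
In particular, $h(X_t)\to0$ on $\{T=\delta\}$. The martingale $h(X_{\tau_k})=\mathbb P_x(T<\zeta\mid\mathcal F_{\tau_k})$ has a limit in $[0,1]$. This limit vanishes on $\{T=\delta\}$ and has mean $\mathbb P_x(T<\zeta)$. Therefore, and by symmetry,
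$$h(X_{\tau_k})\to1_{\{T<\zeta\}}\ \ \mathbb P_x\text{-a.s.},\qquad\tilde h(X_{\tau_k})\to1_{\{T<\zeta\}}\ \ \tilde{\mathbb P}_x\text{-a.s.} \tag{4.13}$$

We first prove (b). Let $\mathcal G=\bigvee_k\mathcal F_{\tau_k}$, and define $\Xi\in\mathcal G$ by
$$\Xi=\Big\{\liminf_kZ_{\tau_k}>0,\ \ \limsup_k\,(h\vee\tilde h)(X_{\tau_k})<1\Big\}.$$
The generalized density on $\mathcal G$ is $\lim_kZ_{\tau_k}$, so $\mathbb P_x\ll\tilde{\mathbb P}_x$ on $\mathcal G\cap\Xi$. By (4.13), $\tau_k\uparrow\zeta$ a.s. on $\Xi$ under *both* laws. So on $\Xi$ the path a.s. coincides with the $\mathcal G$-measurable path killed at $\lim_k\tau_k$. It follows that $\mathbb P_x\ll\tilde{\mathbb P}_x$ on $\mathcal F\cap\Xi$. That is, $\mathbb P_x$-a.s. $S=\delta$ on $\Xi$.

Now consider the paths in $\Lambda$ that end in a tame set $F'$. For almost all of them $A_\zeta<\infty$, because $A$ is finite on $[0,\zeta)$ and $U_0(1_{F'}\nu)(x)<\infty$. By (4.10), only finitely many $\sigma_i$ precede $\zeta$. Since $Z>0$ on $[0,\zeta)$, this gives $\inf_{t<\zeta}Z_t>0$. By (4.13) and $\sup_{F'}\tilde h<1$, these paths belong to $\Xi$. This proves (b).

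For (a), let $\gamma(y)=\mathbb E_ye^{-A_\zeta}$ and
$$F_0=G\cap\{\gamma>1/2\}\cap\{\tilde h<1/2\}.$$
By Lemma B.2, $U_0(1_{F_0}\nu)\le2$, so $F_0$ is tame.

On $\{S=\delta\}$ we have $\inf_tZ_t>0$, so $A_\zeta<\infty$ by (4.10). On this event, (4.12) gives
$$\gamma(X_t)=e^{A_t}\,\mathbb E_x[e^{-A_\zeta}\mid\mathcal F_t]\to1 .$$
Also $\tilde h(X_t)\to0$ on this event, under $\tilde{\mathbb P}_x$ and hence under $\mathbb P_x$. So the path ends in $F_0$.

Define $\tilde F_0$ by exchanging the two processes, and put $F=F_0\cap\tilde F_0$. The laws are equivalent on $\{S=\delta\}$, so there the path ends in $F$ under both of them. The set $F$ is tame for both orderings of the processes. Together with (b) and its symmetric version, this proves (a).

*Step 3: from almost every to quasi-every starting point.* Let $C\subset G$ be an $m$-null set outside of which the assertion holds. By (B1), for q.e. $x\in G$ we have $P_s(x,C)=0$ for a.e. $s$. On $\{s<S\wedge\zeta\}$ we have $X_s\in G$, and each of $S,T,R,W_F$ equals $s$ plus its shift by $\theta_s$, where $s+\delta=\delta$. By the Markov property, the assertion holds $\mathbb P_x$-a.s. on this event. Let $s\downarrow0$. The same argument applies to $\tilde{\mathbb P}_x$ and to (b). ∎

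### 4.5. Proof of Theorem 2.9

With transition densities, polar sets are not visited at positive times from any starting point. We may take $N=\tilde N=\emptyset$, so $G=G^*$. Step 3 above then applies to every $x\in G$, and Theorem 2.6 holds for every $x\in E$.

By shifting, the random measure $dA$ is defined on $(0,\infty)$ under every $\mathbb P_x$. For every $x$ and $F$,
$$\mathbb E_x\int_0^\infty e^{-t}1_F(X_t)\,dA_t=\int_Fu_1(x,y)\,\nu(dy),$$
because both sides are $1$-excessive and agree a.e. It remains to show that $x\in G^*$ if and only if (a) and (b) hold. Take $\alpha=1/2$.

Let $x\in G^*$. The integral in (a) is at least $\mathbb E_x[\sqrt{Z_t};t<\zeta]$, which tends to one. By (4.10) and the Markov property, $\mathbb E_x\int_{s\wedge\tau_G}^{\tau_G}\sqrt Z\,dA\le1$ for all $s>0$. Since $Z_t\to1$ as $t\downarrow0$, a.s. $A_t<\infty$ for small $t$. So the finely continuous function $\gamma_1$ from Lemma B.2, taken for $\mu=\nu$, is positive at $x$. The set $F=G\cap\{\gamma_1>\gamma_1(x)/2\}$ satisfies (b).

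Conversely, assume (a) and (b). Let $\varepsilon>0$ be the upper limit in (a), and choose $c>0$ with $\sqrt{17c}<\varepsilon$. By (b), there is $t>0$ such that, with $\mathbb P_x$-probability at least $1-c$, the path stays in $G$ during $(0,2t]$ and $A_{2t}<c$.

Put $\eta(y)=\mathbb P_y(t<\kappa_c\wedge\sigma_1)$ for $y\in G$, and $\eta=0$ elsewhere. Then $H_t1\ge\eta/2$. By (4.10), $\mathbb E_x[1-\eta(X_s)]\le17c$ for $0<s<t$.

The Hellinger integral of $\mathbb P_x$ and $\tilde{\mathbb P}_x$ on $\sigma(X_r:s\le r\le t)$ is at least the one on $\sigma(X_r:s\le r\le s+t)$. By the Markov property and the Cauchy–Schwarz inequality, the latter is at least
$$\int_EH_t1(y)\sqrt{P_s(x,dy)\tilde P_s(x,dy)}\ \ge\ \frac12\Big(\int_E\sqrt{P_s(x,dy)\tilde P_s(x,dy)}-\sqrt{17c}\Big).$$
Letting $s\downarrow0$, we see that the Hellinger integral on $\mathcal F^o_t$ is positive. So the laws are not singular on $\mathcal F_0$, which means $x\in G^*$. ∎

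## Appendix A. Examples

**Example A.1** (One-dimensional diffusions). Take two regular diffusions with scale functions $s,\tilde s$ and speed measures $m,\tilde m$, as in [9]. Let $E$ consist of the common interior and of the endpoints that reflect for at least one of them. Send each process to the cemetery when it is absorbed. An endpoint in $E$ that does not reflect for one process becomes an unreachable trap for it.

Then $\Gamma(f)=(df/ds)^2ds$ and $J=0$. Applied to $f=s$, conditions (i)–(iii) become
$$\frac{d\tilde m}{dm}=\rho^2=\frac{ds}{d\tilde s},\qquad b:=\frac{d(\rho^2)}{ds}\in L^2_{\rm loc}(d\tilde s).$$
These are the conditions of [9] for interior points and for reflecting endpoints.

With the roles of the processes exchanged, (2.2) is the measure $\frac1{32}b^2d\tilde s$. Near a non-reflecting endpoint $e$ with finite scale, the Green function is comparable to $|\tilde s-\tilde s(e)|$. So finiteness of the potential is the boundary test $\int|\tilde s-\tilde s(e)|\,b^2d\tilde s<\infty$ of [9].

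**Example A.2** (Open sets do not suffice). In Section 3, let $w=\tilde w=1$, $a=I$ and $\tilde a=(1+1_O)I$, where $O$ is a dense open set of finite capacity. Up to a polar set, $G$ is the fine interior of $\mathbb R^d\setminus O$. It has positive measure and empty interior. Thus the diffusion coefficients differ in every ball, and yet $S>0$ for a set of starting points of positive measure.

**Example A.3** (Stable-like processes). On $\mathbb R^d$, let $m=\tilde m=dx$, $\Gamma=\tilde\Gamma=0$ and $J=c(x,y)|x-y|^{-d-\gamma}dx\,dy$, where $0<\gamma<2$. Let $\tilde J$ have the same form with $\tilde c$. Both $c$ and $\tilde c$ are symmetric, measurable, and bounded away from zero and infinity. Then $B=\emptyset$, and $G$ is the largest quasi-open set that has an exhaustion by sets on which
$$V(x)=\int\frac{(c(x,y)-\tilde c(x,y))^2}{|x-y|^{d+\gamma}}\,dy$$
is integrable. Indeed, this condition implies (iv), and it follows from $\nu(G_k)<\infty$.

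**Example A.4** (Reversibility is needed). Let $U$ move on $[-2,2]$ with the endpoints identified, and let $(U,Y)$ start at $(0,0)$. Until it hits $\pm1$, $U$ is a Brownian motion. Afterwards it moves outwards at unit speed. The component $Y$ stays at zero, except that
$$dY=-cY(2-U)^{-1}dt+dW\quad\text{while }1\le U<2 ,$$
where $W$ is a Brownian motion. The pair converges to $o=(2,0)$ and stays there. Take $c=1$ under $\mathbb P$ and $c=2$ under $\tilde{\mathbb P}$. Both processes are continuous and strong Markov.

On the positive branch, $Y/\sqrt{2-U}$ is an ergodic Ornstein–Uhlenbeck process in logarithmic time, so $\int Y^2(2-U)^{-2}dt=\infty$. By Girsanov's theorem, $S$ is the arrival time at $o$ on this branch, while $S=\delta$ on the other one. If $S$ were the hitting time of a set, the first branch would force $o$ into the set and the second would exclude it.

## Appendix B. Technical Facts on Dirichlet Forms

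The following facts are proved in [15] for regular forms. They transfer to our setting by quasi-homeomorphism, see [13] and [6, Chapters 1, 3 and 4]. Statements about paths hold $\mathbb P_x$-a.s. for q.e. $x$.

**(B1)** [15, §4.1 and §A.2]. Every polar set lies in an $m$-null Borel polar set $N$ that neither $X$ nor $X_-$ visits when started outside $N$. No time is spent in an $m$-null set. The points of a set that are irregular for it form a polar set. Before $\zeta$, $X_-$ does not enter a set earlier than $X$.

**(B2)** [15, §§2.1, 4.2, 4.6]. A set $O$ is quasi-open if and only if $\mathbb P_x(\tau_O>0)=1$ for q.e. $x\in O$. A real function $f$ on such a set is quasi-continuous if and only if $f(X_t)\to f(x)$ as $t\downarrow0$, $\mathbb P_x$-a.s. for q.e. $x\in O$. Bounded $\lambda$-excessive functions are quasi-continuous. Quasi-continuous functions that agree a.e. on $O$ agree q.e. on $O$. For $f\in\mathcal D$, the process $f(X)$ is càdlàg on $[0,\zeta)$ with left limits $f(X_-)$. A countable subset of $b\mathcal D$ separates the points outside a polar set.

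**(B3)** [15, §§1.3, 4.5]. For $f\in L^2(m)$,
$$\mathcal E^{(t)}(f)=\frac1{2t}\iint(\Delta f)^2dp_t+\frac1t\int f^2(1-P_t1)\,dm$$
increases as $t\downarrow0$. The limit is finite exactly on the domain of $\mathcal E$, where it equals $\mathcal E(f)$. Without killing, for $f\in\mathcal D$ the last term tends to zero, and $f(X_t)\to0$ as $t\uparrow\zeta$ on $\{\zeta<\infty\}$.

**(B4)** [15, §4.4], [19]. Let $O$ be quasi-open. The process killed at $\tau_O$ has the Dirichlet form $(\mathcal E,\mathcal D_O)$. There is $g\in\mathcal D$ with $0\le g\le1$ and $O=\{g>0\}$. For every exhaustion $(O_k)$ of $O$, we have $\tau_{O_k}\uparrow\tau_O$, and $\bigcup_kb\mathcal D_{O_k}$ is dense in $\mathcal D_O$. By the continuity of the lattice operations, a function $\phi\ge0$ can be approximated by functions between $0$ and $\phi$.

**(B5)** [15, §§3.2, 5.3], [6, §4.3]. The measures $\Gamma(f)$ obey the chain rule and do not charge the level sets of $f$. Neither they nor the marginals of $J$ charge polar sets. For $\xi\ge0$ vanishing on the diagonal,
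$$\frac1t\,\mathbb E_m\sum_{s\le t,\ s<\zeta}\xi(X_{s-},X_s)\ \uparrow\ \iint\xi\,dJ\quad\text{as }t\downarrow0 .$$
No jump falls in a $J$-null set.

**(B6)** [15, §§5.1, 5.2, 5.4]. Let $\mu_i$ and $\mu$ be measures that charge no polar set and define bounded functionals on $\mathcal D$. Suppose that $\mu_i\to\mu$ in the dual norm. Then, along a subsequence, $A^{\mu_i}\to A^\mu$ locally uniformly and $U_1\mu_i\to U_1\mu<\infty$ q.e. Consequently, the variables $A^{\mu_i}_t$ are uniformly integrable. This fact also holds in the presence of killing.

**Lemma B.1.** *Every exhaustion $(O_k)$ can be shrunk to one with cutoffs.*

*Proof.* By (B4), take $g_k\in\mathcal D$ with $0\le g_k\le1$ and $\{g_k>0\}=O_k$. Choose $0<c_k\le2^{-k}$ such that $g=\sum_kc_kg_k\in\mathcal D$. The sets $\{g>2^{-k}\}\subset O_k$ form an exhaustion, with cutoffs $(2^{k+1}g-1)^+\wedge1$. ∎

The next lemma is classical, cf. [15, §5.1].

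**Lemma B.2.** *Let $\mu$ be a $\sigma$-finite measure that charges no polar set. Let $\mathbf e$ be an independent exponential time of rate $\lambda\ge0$, with $\mathbf e=\infty$ if $\lambda=0$. Put $\gamma_\lambda(x)=\mathbb E_x\exp(-A^\mu_{\mathbf e})$. Then, outside a polar set, $1-\gamma_\lambda$ is $\lambda$-excessive and $U_\lambda(\gamma_\lambda\mu)\le1$.*

*If $\mu$ is finite, there is an exhaustion $(O_k)$ of $E$ with $\int g^2d\mu\le k\,\mathcal E_1(g)$ for all $g\in\mathcal D_{O_k}$.*

*Proof.* Excessivity follows from the Markov property and monotone convergence. By optional projection,
$$U_\lambda(\gamma_\lambda\mu)(x)=\mathbb E_x\int_0^{\mathbf e}\exp\Big(-\int_t^{\mathbf e}dA^\mu\Big)dA^\mu_t\le1 .$$
If $\mu$ is finite, then $\gamma_1>0$ q.e. The sets $O_k=\{\gamma_1>1/k\}$ satisfy $U_1(1_{O_k}\mu)\le k$. The last claim now follows from the inequality $\int g^2d\mu'\le\|U_1\mu'\|_\infty\,\mathcal E_1(g)$ of Stollmann and Voigt [23]. ∎

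**Lemma B.3.** *Let $f\in b\mathcal D$ and $\mathbf g\in(b\mathcal D)^r$, and let $\xi(x,y)$ be a continuous function of $(\mathbf g(x),\mathbf g(y))\in\mathbb R^{2r}$. Then*
$$\lim_{t\downarrow0}\frac1t\iint(\Delta f)^2\xi\,dp_t=\int\xi(x,x)\,\Gamma(f)(dx)+\iint(\Delta f)^2\xi\,dJ .$$

*Proof.* The measures $t^{-1}(\Delta f)^2p_t$ are symmetric and have mass at most $2\mathcal E(f)$. By the Weierstrass theorem, it suffices to treat $\xi=u\otimes v+v\otimes u$ with $u,v\in b\mathcal D+\mathbb R$. In that case
$$(\Delta f)^2\xi=2\Delta(fu)\Delta(fv)-\Delta(f^2u)\Delta v-\Delta u\,\Delta(f^2v).$$
Apply (B3), in polarized form, to the three products. By the Leibniz rule, the local terms add up to
$$2\Gamma(fu,fv)-\Gamma(f^2u,v)-\Gamma(u,f^2v)=2uv\,\Gamma(f).\qquad∎$$
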